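\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\I}{\mathbb{I}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the vanishing of the Fisher information \\ in a divergence form inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nickl and Paternain showed that many smooth linear functionals of the conductivity in a divergence form elliptic equation have zero efficient Fisher information, and cannot be estimated at rate $1/\sqrt N$ from $N$ noisy values of the solution. An elementary proof is given for both of their model examples. Perturbations of the conductivity that move the functional while barely moving the solution are obtained directly, by an orthogonal projection in one example and by a formula in the other. An energy estimate and a two-point inequality complete the argument. No semi-parametric theory and no gradient flow is needed. The radius of the neighbourhood in the original minimax statement requires a correction, which is also made.
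\end{abstract}

\section{Introduction}

Recovering the \textit{conductivity} $\theta$ in the equation $\nabla\cdot(\theta\nabla u)=f$ from noisy values of $u$, known as \textit{Darcy's problem}, is a standard test case for statistical methods in non-linear inverse problems \cite{S10,N23}. Under natural conditions $\theta$ can be estimated consistently \cite{NVW20,GN20}. One may then ask whether an average $\langle\psi,\theta\rangle$ against a smooth test function $\psi$ can be estimated at the parametric rate $1/\sqrt N$. For equations of Schr\"odinger type it can, and \textit{Bernstein--von Mises theorems} hold \cite{N20,MNP21}.

For Darcy's problem Nickl and Paternain \cite[Theorems 6 and 7]{NP} gave a negative answer, in one example where $u$ has no critical point and one where it has an interior minimum. Their proof establishes differentiability in quadratic mean, computes the adjoint score operator, and applies van der Vaart's range criterion \cite{vdV91}. The criterion leads to a transport equation, which is shown to have no solution by integration along the gradient flow of $u$. The risk bound then comes from the local asymptotic minimax theorem in an augmented model. Since then, R\o mer \cite{Ro24} has constructed valid credible sets in spite of this obstruction. Liu, Chang and Hu \cite{LCH26} have obtained minimax rates in white noise when $u$ has a single non-degenerate minimum and the boundary values of $\theta$ are left free. Their results are much more precise in that setting and rest on a detailed study of the flow near the minimum. They do not concern the case without critical points.

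\smallskip

The purpose of this note is to prove the two theorems of \cite{NP} by a short direct argument, see Theorem \ref{main}. The effect on $u$ of a perturbation $h$ of $\theta$, whether linearised or not, is controlled by the $H^{-1}$-norm of $\nabla\cdot(h\nabla u)$. This quantity is continuous in $h\in L^2$, so we may look for $h$ in $L^2$ and ignore smoothness and boundary constraints. If $u$ has no critical point, then $e^{\mu u}$ and $e^{-\mu u}$ are both subharmonic for large $\mu$. One integration by parts and a projection then give $h$ with $\nabla\cdot(h\nabla u)=0$ and $\langle\psi,h\rangle>0$. In the second example a suitable $h$ can be written down. The restriction $d\le3$ of \cite{NP} is not needed.

The minimax assertion in the arXiv version of \cite{NP} is printed for $L^2$-balls of radius exactly $1/\sqrt N$. In that form it is false, because a constant estimator has risk $O(1/N)$ on such a ball. We prove it for radius $c/\sqrt N$ with $c\to\infty$, and also for radius exactly $1/\sqrt N$ in the information norm; see Remark \ref{radius}. The assertion about the Fisher information is proved as printed.

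\smallskip

The individual tools are known. The two-point method is due to Le Cam \cite{LC73}; see \cite{DL91} for its use with functionals. The exact equation for the difference of two solutions appears in \cite{NP}, and is used for lower bounds in \cite{LCH26}. Solutions of $\nabla\cdot(h\nabla u)=0$ are classically constructed along characteristics \cite{R81,BMT14}, as they are in \cite[Section 3.4]{NP}, and \cite[Section 4.2]{NP} observes that a null direction not orthogonal to $\psi$ makes the information vanish. Obtaining invariant objects by duality instead is an idea familiar from \cite{Su76}. Exponential weights are standard in \textit{stability} estimates for this equation \cite{IK94,NVW20,NP}, as are sign multipliers in $L^1$-estimates. The ray integrals in our second example are those of \cite{NP}, and the logarithmic cut-off is the usual one for a point in the plane. What this note contributes is the way these tools are combined.

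\section{Two-point bounds in non-linear regression models}

\subsection{Measurement setup}

Let $(\mathcal X,\lambda)$ be a probability space, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2_\lambda(\mathcal X)$. Given regression functions $\{u_\theta:\theta\in\Theta\}\subset L^2$, the data are
\begin{equation}\label{model}
Y_i=u_\theta(X_i)+\varepsilon_i,\qquad i=1,\dots,N,
\end{equation}
where the $X_i\sim\lambda$ and $\varepsilon_i\sim\mathcal N(0,1)$ are all independent. Expectation is denoted by $E^N_\theta$. The normalised minimax risk for a functional $\Psi:\Theta\to\R$ over a set $S\subset\Theta$ is
$$R_N(S)=\inf_T\,\sup_{\theta'\in S}\,N E^N_{\theta'}\big(T-\Psi(\theta')\big)^2,$$
where $T$ ranges over all measurable functions of the data.

\subsection{A lower bound for the risk}

\begin{lemma}\label{twopoint}
For all $\theta,\theta'\in\Theta$,
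$$R_N(\{\theta,\theta'\})\ge\frac N4\big(\Psi(\theta')-\Psi(\theta)\big)^2\exp\Big(-\frac N4\|u_{\theta'}-u_\theta\|^2\Big).$$
\end{lemma}

\begin{proof}
Let $p,p'$ be the densities of the data under $\theta,\theta'$. A Gaussian integral and Jensen's inequality give
$$\int\sqrt{pp'}=\Big(\int e^{-(u_{\theta'}-u_\theta)^2/8}\,d\lambda\Big)^N\ge e^{-N\|u_{\theta'}-u_\theta\|^2/8}.$$
If $T$ has mean squared error at most $s^2$ under both parameters, then by the triangle and Cauchy--Schwarz inequalities
$$|\Psi(\theta')-\Psi(\theta)|\int\sqrt{pp'}\le\int|T-\Psi(\theta)|\sqrt{pp'}+\int|T-\Psi(\theta')|\sqrt{pp'}\le2s.$$
Combine the two displays and square.
\end{proof}

\section{Application to Darcy's problem}

\subsection{Setting and model examples}

We work in the model of \cite{NP}. Let $\mathcal X=\cO\subset\R^d$ be a bounded smooth domain, let $\lambda$ be the uniform distribution on $\cO$, and let $H=C_0^\infty(\cO)$ be the space of smooth functions with compact support in $\cO$. For $\beta>1+d$ and $\eta>0$ put
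$$\Theta=\Big\{\theta\in C^\infty(\cO):\ \inf\theta>\tfrac12,\ \ \theta_{|\partial\cO}=1,\ \ \|\theta-1\|_{H^\beta}<\eta\Big\}.$$
If $\theta\in\Theta$ and $h\in H$, then $\theta+sh\in\Theta$ for all small $s$. The regression function $u_\theta$ in (\ref{model}) solves
\begin{equation}\label{pde}
\nabla\cdot(\theta\nabla u_\theta)=2\ \text{ in }\cO,\qquad u_\theta=\frac{|x|^2-1}{d}\ \text{ on }\partial\cO.
\end{equation}
By the Sobolev embedding $H^\beta\subset C^{1,1/2}(\bar\cO)$ and Schauder's existence theorem \cite[Theorem 6.14]{GT}, there is a unique solution $u_\theta\in C^{2,1/2}(\bar\cO)$. For $\theta=1$ it is $u_1=(|x|^2-1)/d$.

For $h\in H$, the linearisation $\I_\theta h$ of $\theta\mapsto u_\theta$ is the solution $w\in H^1_0(\cO)$ of
$$\nabla\cdot(\theta\nabla w)=-\nabla\cdot(h\nabla u_\theta).$$
The \textit{efficient Fisher information} for the functional $\Psi(\theta)=\langle\psi,\theta\rangle$ is
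$$i_{\theta,\psi}=\inf_{h\in H,\ \langle\psi,h\rangle\ne0}\frac{\|\I_\theta h\|^2}{\langle\psi,h\rangle^2}.$$
The following are the settings of Theorems 6 and 7 in \cite{NP}, the first now in any dimension.

\begin{example}[No critical point]\label{ex1}
Let $0\notin\bar\cO$, let $\eta$ be small enough, let $\theta\in\Theta$ be arbitrary, and let $\psi\in H$ be non-negative and non-zero. The smallness of $\eta$ serves only to ensure that
\begin{equation}\label{grad}
\nabla u_\theta\ne0\ \text{ on }\bar\cO\qquad\text{for all }\theta\in\Theta.
\end{equation}
This routine perturbation of $\nabla u_1=2x/d$ is checked in the Appendix.
\end{example}

\begin{example}[The disk]\label{ex2}
Let $\cO$ be the unit disk in $\R^2$ and $\theta=1$, so that $\nabla u_\theta=x$. Let $\psi\in H$ be non-negative and non-zero, and suppose it vanishes along some straight ray from $0$ to $\partial\cO$.
\end{example}

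From now on $\theta$ is fixed and $u=u_\theta$.

\subsection{An energy estimate}

For $h\in L^2$ define the seminorm
$$[h]=\sup\big\{\langle h,\nabla u\cdot\nabla v\rangle:\ v\in H,\ \|\nabla v\|\le1\big\},$$
which is the $H^{-1}$-norm of $\nabla\cdot(h\nabla u)$. Since $[h]\le\|\nabla u\|_\infty\|h\|$, it is continuous on $L^2$. Let $\kappa>0$ be such that Poincar\'e's inequality $\|w\|\le\frac\kappa2\|\nabla w\|$ holds on $H^1_0(\cO)$.

\begin{lemma}\label{energy}
Let $h\in H$. Then $\|\I_\theta h\|\le\kappa[h]$, and if $\theta+h\in\Theta$ then also $\|u_{\theta+h}-u_\theta\|\le\kappa[h]$.
\end{lemma}

\begin{proof}
Both $w=\I_\theta h$ and $w=u_{\theta+h}-u_\theta$ lie in $H^1_0(\cO)$ and solve $\nabla\cdot(\gamma\nabla w)=-\nabla\cdot(h\nabla u)$, with $\gamma=\theta$ and $\gamma=\theta+h$ respectively. In both cases $\gamma>1/2$. Testing the equation against $w$, and using that $H$ is dense in $H^1_0(\cO)$, we get
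$$\tfrac12\|\nabla w\|^2\le\int\gamma|\nabla w|^2\,d\lambda=-\langle h,\nabla u\cdot\nabla w\rangle\le[h]\,\|\nabla w\|.$$
Now apply Poincar\'e's inequality.
\end{proof}

\subsection{Perturbations that barely move the solution}

\begin{proposition}\label{key}
In Examples \ref{ex1} and \ref{ex2}, for every $\epsilon>0$ there is $h\in H$ with $[h]<\epsilon\langle\psi,h\rangle$.
\end{proposition}

Both sides of this strict inequality are continuous on $L^2$, and $H$ is dense in $L^2$. It is therefore enough to find such an $h$ in $L^2$, which we do for each example in turn.

\subsubsection{Proof in Example \ref{ex1}: a projection}\label{proj}

By (\ref{grad}) we can choose $\mu>0$ with $\mu|\nabla u|^2\ge|\Delta u|$ on $\bar\cO$. Then
$$\Delta e^{\pm\mu u}=\mu e^{\pm\mu u}\big(\mu|\nabla u|^2\pm\Delta u\big)\ge0.$$
Let $v\in H$. The functions $v_\pm=\max(\pm v,0)$ are Lipschitz with compact support. Almost everywhere, $\nabla v_\pm=\pm1_{\{\pm v>0\}}\nabla v$ and $\nabla v=\nabla v_+-\nabla v_-$. Hence the weight $m=e^{\mu u\sgn v}$ satisfies
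\begin{align*}
\mu\langle m,\nabla u\cdot\nabla v\rangle&=\int\big(\nabla e^{\mu u}\cdot\nabla v_++\nabla e^{-\mu u}\cdot\nabla v_-\big)\,d\lambda\\
&=-\int\big(v_+\Delta e^{\mu u}+v_-\Delta e^{-\mu u}\big)\,d\lambda\ \le\ 0.
\end{align*}
We have $K^{-1}\le m\le K$ with $K=e^{\mu\|u\|_\infty}$ independent of $v$. Since $\psi\ge0$,
$$0<K^{-1}\int\psi\,d\lambda\le\langle m,\psi\rangle\le\langle m,\psi-\nabla u\cdot\nabla v\rangle\le K\|\psi-\nabla u\cdot\nabla v\|.$$
So $\psi$ has positive distance from the subspace $W=\{\nabla u\cdot\nabla v:v\in H\}$ of $L^2$, and its orthogonal projection $h_0$ onto $W^\perp$ is non-zero. Then $[h_0]=0$ and $\langle\psi,h_0\rangle=\|h_0\|^2>0$. \qed

\subsubsection{Proof in Example \ref{ex2}: a formula}

In polar coordinates $(r,\omega)$ we have $\nabla u\cdot\nabla=r\partial_r$ and $d\lambda=\pi^{-1}r\,dr\,d\omega$. As $\psi$ vanishes on a ray, $\psi(0)=0$ and $\psi/r$ is bounded. Thus
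$$A(\omega)=\int_0^1\psi(r,\omega)\,\frac{dr}r$$
is continuous. It is zero in the direction of that ray and positive in some other direction, so it is not constant. Let $a\ne0$ be $A$ minus its mean, and write $a=b'$ with $b$ periodic. For $L>0$ define the bounded functions
$$\chi_L(r)=\Big(1+\frac{\log r}L\Big)_+,\qquad h_L=\frac{\chi_L(r)\,a(\omega)}{r^2}.$$
As $L\to\infty$ we have $\chi_L\uparrow1$ on $(0,1)$, so by dominated convergence
$$\langle\psi,h_L\rangle\to\frac1\pi\int_0^{2\pi}Aa\,d\omega=\frac1\pi\int_0^{2\pi}a^2\,d\omega>0.$$
For $v\in H$ we integrate by parts in $r$ and then in $\omega$. There are no boundary terms, since $\chi_L$ vanishes near $r=0$ and $v$ vanishes near $r=1$. Using $|\partial_\omega v|\le r|\nabla v|$ we find
\begin{align*}
\langle h_L,\nabla u\cdot\nabla v\rangle&=\frac1\pi\iint\chi_L\,b'\,\partial_rv\,dr\,d\omega\\
&=\frac1\pi\iint\chi_L'\,b\,\partial_\omega v\,dr\,d\omega\ \le\ \|b\|_\infty\|\chi_L'\|\,\|\nabla v\|.
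\end{align*}
Finally $\|\chi_L'\|^2=2\int_{e^{-L}}^1(Lr)^{-2}\,r\,dr=2/L$. Hence $[h_L]\to0$, and $h=h_L$ has the required property for large $L$. \qed

\subsection{Zero information and failure of the parametric rate}

Write $B(\delta)=\{\theta'\in\Theta:\|\theta'-\theta\|\le\delta\}$.

\begin{theorem}\label{main}
Consider estimation of $\Psi(\theta)=\langle\psi,\theta\rangle$ from data (\ref{model}) in Example \ref{ex1} or Example \ref{ex2}. For every $M>0$ there is $h\in H$ such that
\begin{equation}\label{pair}
\|\I_\theta h\|\le1,\qquad\langle\psi,h\rangle=M,\qquad R_N\big(\{\theta,\theta+h/\sqrt N\}\big)\ge M^2/6
\end{equation}
for all large $N$. In particular
\begin{equation}\label{concl}
i_{\theta,\psi}=0\qquad\text{and}\qquad\lim_{c\to\infty}\,\liminf_{N\to\infty}\,R_N\big(B(c/\sqrt N)\big)=\infty.
\end{equation}
\end{theorem}

\begin{proof}
Take $h$ from Proposition \ref{key} with $\epsilon=1/(\kappa M)$, and rescale it so that $\langle\psi,h\rangle=M$. Then $\kappa[h]<1$. For large $N$ the point $\theta'=\theta+h/\sqrt N$ lies in $\Theta$, and Lemma \ref{energy} gives $\|\I_\theta h\|\le1$ and $\|u_{\theta'}-u_\theta\|\le1/\sqrt N$. By Lemma \ref{twopoint},
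$$R_N(\{\theta,\theta'\})\ge\tfrac14M^2e^{-1/4}\ge M^2/6.$$
This proves (\ref{pair}). It follows that $i_{\theta,\psi}\le M^{-2}$, and that the lower limit in (\ref{concl}) is at least $M^2/6$ whenever $c\ge\|h\|$. Let $M\to\infty$.
\end{proof}

\subsection{Concluding remarks}

\begin{remark}[The radius of the neighbourhood]\label{radius}
The risk statement printed in \cite{NP} reads $\liminf_NR_N(B(1/\sqrt N))=\infty$. However, the constant estimator $T=\Psi(\theta)$ shows that
$$R_N\big(B(c/\sqrt N)\big)\le c^2\|\psi\|^2\qquad\text{for all }c\text{ and }N.$$
So $R_N(B(\delta_N))\to\infty$ is possible only if $\sqrt N\delta_N\to\infty$, and by (\ref{pair}) it holds for every such sequence $\delta_N$. Theorem \ref{main} is therefore the strongest statement of this form that is true.

Two other readings of the printed statement also follow at once from (\ref{pair}). In the first, the supremum over finite sets of directions $h$ is taken after the limit in $N$, as in the local asymptotic minimax theorem \cite[Theorem 25.21]{vdV98} on which \cite{NP} relies. In the second, the radius $1/\sqrt N$ is kept but is measured in the information norm $\|\I_\theta(\theta'-\theta)\|$, for $\theta'-\theta\in H$.
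\end{remark}

\begin{remark}[The risk for fixed $c$]
In Example \ref{ex1} the constant estimator is asymptotically optimal on $B(c/\sqrt N)$, up to a factor independent of $c$. Indeed, with $h_0$ from Section \ref{proj}, choose $h\in H$ with $\|h\|\le c$ tending in $L^2$ to $ch_0/\|h_0\|$. Then $[h]\to0$ and $\langle\psi,h\rangle\to c\|h_0\|$, so Lemmas \ref{twopoint} and \ref{energy} give
$$\liminf_{N\to\infty}R_N\big(B(c/\sqrt N)\big)\ge\tfrac14c^2\|h_0\|^2\qquad\text{for every }c>0.$$
\end{remark}

\begin{remark}[Scope]
The argument for Example \ref{ex1} applies to any smooth source and boundary data, and any non-zero $\psi\ge0$ in $L^2$, provided $u_\theta$ has no critical point in $\bar\cO$. The argument for Example \ref{ex2} uses only that $\psi(0)=0$ and that $A$ is not constant, so $\psi$ may change sign there. Like Theorem 7 of \cite{NP}, it concerns $\theta=1$.
\end{remark}

\section{Appendix}

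It remains to verify (\ref{grad}). Let $\|\cdot\|_{k}$ denote the norm of $C^{k,1/2}(\bar\cO)$. We use the global Schauder estimate for the Laplacian \cite[Theorems 3.7 and 6.6]{GT}: if $w\in C^{2,1/2}(\bar\cO)$ vanishes on $\partial\cO$, then $\|w\|_2\le C_\cO\|\Delta w\|_0$.

By (\ref{pde}), $w=u_\theta-u_1$ vanishes on $\partial\cO$ and solves $\Delta w=\nabla\cdot((1-\theta)\nabla u_\theta)$. Together with the embedding $H^\beta\subset C^{1,1/2}(\bar\cO)$ this yields
$$\|w\|_2\le C'\|\theta-1\|_1\|u_\theta\|_2\le C\eta\big(\|u_1\|_2+\|w\|_2\big),$$
with constants depending only on $\cO$ and $\beta$. If $C\eta\le1/2$, then $\|w\|_2\le2C\eta\|u_1\|_2$ for all $\theta\in\Theta$. Since $|\nabla u_1|=2|x|/d$ is bounded away from zero on $\bar\cO$, (\ref{grad}) follows for $\eta$ small enough. \qed

\end{document}
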